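# Existence, uniqueness and sharp bounds for scattering by arbitrary Lipschitz impedance rough surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time harmonic acoustic scattering, in two and three dimensions, by an unbounded rough surface carrying an absorbing impedance condition. This problem was known to be well-posed for general Lipschitz surfaces at low frequency, and for Lipschitz graphs at all frequencies. We prove that it is well-posed at every frequency for every uniformly Lipschitz surface of finite height.

In terms of the dimensionless wavenumber $\kappa$, the stability constant is $O(\kappa^3)$ in two dimensions. In three dimensions it is $O(\kappa^3\log^5\kappa)$, and it is $O(\kappa^3)$ for $C^{1,\gamma}$ surfaces and for finite unions of graphs. An example shows that the power $\kappa^3$ cannot be lowered and that absorption cannot be dispensed with. The method also bounds the solution of the interior impedance problem, on any bounded Lipschitz domain, with only a logarithmic loss in the wavenumber.

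## 1. Introduction

### 1.1 Preamble

Sound travelling over real terrain meets bridges, balconies, canopies and caves. A surface with such features is not the graph of a function, and a wave can be guided for an arbitrarily long distance beneath an overhang. If the surface reflects perfectly, these guided waves can make the scattering problem ill-posed. Real surfaces absorb some energy, and one expects this to restore well-posedness whatever their shape. In this paper we prove that it does, and we determine how large the field can become as the frequency grows.

### 1.2 Literature review

The two-dimensional impedance problem was solved by integral equation methods, for a flat boundary by Chandler-Wilde [4] and for a $C^{1,1}$ graph by Zhang and Chandler-Wilde [12]. Chandler-Wilde and Monk [5] introduced a variational treatment of the sound soft problem in two and three dimensions. Hu, Liu, Qu and Zhang [7] extended it to Neumann and generalized impedance conditions, under non-trapping and geometric hypotheses.

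The closest work is Chapter 3 of the thesis of Baden-Riess [1], published as [2]. Suppose that the admittance satisfies $\operatorname{Re}\beta\ge\eta>0$. It is shown there that the problem is well-posed in two cases:

- for general Lipschitz surfaces when $\kappa<\sqrt2$ [1, Theorem 3.2];
- for Lipschitz graphs and all $\kappa$, with a stability constant of order $\kappa^3$ [1, Theorem 3.3].

We know of no result that covers general Lipschitz surfaces at high frequency.

Two neighbouring problems are relevant. For absorbing $C^{1,1}$ waveguides with star-shaped cross-sections, Wang [11] proved a sharp bound which in our normalization is also cubic. For the interior impedance problem, Baskin, Spence and Wunsch [3] proved a bound independent of the wavenumber $k$ on smooth domains. On general bounded Lipschitz domains, the best bound we know is that of Spence [10], improving on Esterhazy and Melenk [6]. It loses a factor $k$ on the source and $k^{1/2}$ on the boundary data.

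Our results go beyond these in four ways.

1. The graph hypothesis is removed at every frequency, in both dimensions (Theorem 3.1).
2. The cubic bound is retained for all Lipschitz surfaces in two dimensions, and for two large classes in three. For the remaining surfaces it holds up to a factor $\log^5\kappa$.
3. Over the class of surfaces considered, the cubic growth is optimal, as is the dependence on large admittances with small real part (Theorem 5.1).
4. For the interior problem, the losses $k$ and $k^{1/2}$ become $\log^5k$ and $\log^{5/2}k$ (Theorem 6.1).

We have not been able to remove the logarithm for general three-dimensional Lipschitz surfaces. We also leave open whether the exponent 3 can be lowered for graphs. Unlike [1], we do not compute the geometric constant in our bounds.

Several ingredients are borrowed. The variational framework and the vertical Rellich multiplier come from [5] and [1]. Bounding the Cauchy data by the energy identity, and then comparing with a problem without the boundary, is the strategy of [6, 10]. Combining Bernstein's inequality with a Remez-type inequality goes back to Kovrijkine [9]. The guided waves of Section 5 are those responsible for sharpness in [11].

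The main new step is to apply the Rellich identity to a mollification of the solution extended by zero. The boundary terms, which have no sign under an overhang, then become volume terms in a layer thinner than a wavelength, where they can be estimated.

## 2. The boundary value problem and variational formulation

Write $x=(\tilde x,x_n)\in\mathbb R^n$, with $n=2$ or $3$. Put $U_a=\{x_n>a\}$ and $\Gamma_a=\partial U_a$. Let $D$ be a connected open set with $U_{f_+}\subset D\subset U_{f_-}$, with boundary $\Gamma$ and outward unit normal $\nu$.

As in [1], $D$ is assumed to be an $(L,\mu,N)$ *Lipschitz domain*. This means that $\Gamma$ has a locally finite open cover $\{O_j\}$ such that:

- each ball $B_\mu(z)$ with $z\in\Gamma$ lies in some $O_j$;
- within each $O_j$, the set $D$ coincides with a rotated epigraph of a function with Lipschitz constant $L$;
- no point lies in more than $N$ of the $O_j$.

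Fix $H\ge f_++\mu$ and $k>0$, and set
$$S_H=D\setminus\overline{U_H},\qquad \kappa=k(H-f_-),\qquad L'=\sqrt{1+L^2}.$$
We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(S_H)$, and $\|\cdot\|_A$ for the $L^2$ norm on a set or surface $A$. An unadorned norm is that of $L^2(\mathbb R^n)$. We put $\|v\|_{H^1}^2=\|\nabla v\|_2^2+k^2\|v\|_2^2$. A hat denotes the unitary Fourier transform in $\tilde x$, and $\zeta=\sqrt{k^2-|\xi|^2}$ is taken to be non-negative or positive imaginary.

**The boundary value problem.** *Given $g\in L^2(D)$ supported in $\overline{S_H}$, and $\beta\in L^\infty(\Gamma)$, find $u$, belonging to $H^1(S_a)$ for all $a\ge H$, such that*
$$\Delta u+k^2u=g\ \text{ in }D,\qquad \partial_\nu u=ik\beta u\ \text{ on }\Gamma$$
*in the weak sense, and*
$$\hat u(\xi,x_n)=e^{i\zeta(x_n-H)}\hat u(\xi,H),\qquad x_n>H.\tag{2.1}$$

Let $T$ be the Fourier multiplier on $\Gamma_H$ with symbol $-i\zeta$, and define
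$$c(u,v)=(\nabla u,\nabla v)-k^2(u,v)+\int_{\Gamma_H}\bar v\,Tu\,ds-ik\int_\Gamma\beta u\bar v\,ds .$$
By [1, Theorem 3.1], restriction to $S_H$ and extension by (2.1) make the boundary value problem equivalent to finding $u\in H^1(S_H)$ with
$$c(u,v)=-(g,v),\qquad v\in H^1(S_H).\tag{2.2}$$
We also consider, for a bounded antilinear functional $\mathcal G$, the problem
$$c(u,v)=\mathcal G(v),\qquad v\in H^1(S_H).\tag{2.3}$$

We use the following standard facts [1, Lemmas 2.4, 3.1 and 3.2]. The form $c$ is bounded. The operator $T$ satisfies
$$\int_{\Gamma_H}v\,Tu\,ds=\int_{\Gamma_H}u\,Tv\,ds,\qquad \operatorname{Re}\int_{\Gamma_H}\bar v\,Tv\,ds\ge0\ge\operatorname{Im}\int_{\Gamma_H}\bar v\,Tv\,ds.\tag{2.4}$$
For every $\lambda>0$ and $v\in H^1(S_H)$,
$$\|v\|_\Gamma^2\le NL'\big(1+(\lambda\mu)^{-1}\big)\big(\lambda\|v\|_2^2+\lambda^{-1}\|\nabla v\|_2^2\big).\tag{2.5}$$

Our standing hypothesis is the absorption condition (A3) of [1].

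**Assumption 1.** $\operatorname{Re}\beta\ge\eta>0$ and $|\beta|\le B$ on $\Gamma$. We put $\Lambda=(1+B^2)/\eta$.

The next two assumptions are optional. Either one removes the logarithm in three dimensions.

**Assumption 2.** There is $M$ such that $\Gamma\cap(A\times\mathbb R)$ has surface measure at most $M|A|$, for every Borel set $A\subset\mathbb R^{n-1}$.

**Assumption 3.** There are $M>0$ and $\gamma\in(0,1]$ such that, for each $z\in\Gamma$, some unit vector $e$ satisfies
$$y\in B_\mu(z),\quad (y-z)\cdot e>M\mu^{-\gamma}|y-z|^{1+\gamma}\quad\Longrightarrow\quad y\notin D.$$

Assumption 2 holds if $\Gamma$ lies in finitely many Lipschitz graphs over the $\tilde x$-plane. Assumption 3 holds if $\Gamma$ is uniformly $C^{1,\gamma}$, or if $D$ satisfies a uniform exterior ball condition.

## 3. Analysis of the variational problem at arbitrary frequency

Let $\ell=1$ if $n=2$, or if Assumption 2 or 3 holds. Otherwise let $\ell=\log^5(\mathrm e+\kappa)$. The letter $C$ denotes constants that depend only on $L$, $N$ and $(H-f_-)/\mu$, and on $M$ and $\gamma$ when these are used. Our main result is the following.

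**Theorem 3.1.** *Let $D$ be any $(L,\mu,N)$ Lipschitz domain as above, let $k>0$, and let Assumption 1 hold. There is a constant $C$ such that, with*
$$E=C\,\Lambda\,\ell\,(1+\kappa)^3,$$
*problem (2.3) has exactly one solution for every $\mathcal G$, and*
$$\|u\|_{H^1}\le\frac B\eta(1+2E)\|\mathcal G\|_{H^1(S_H)^*}.\tag{3.1}$$
*In particular the boundary value problem has exactly one solution, and*
$$k\|u\|_{H^1}\le E\|g\|_2.\tag{3.2}$$

The proof occupies this section and the next. The statement is invariant under dilations and translations, so we take $f_-=0$ and $H=1$. Then $\kappa=k$ and $\mu\le1$. The first lemma is the reduction used in [1, §3.4].

**Lemma 3.1.** *If every solution of (2.2) satisfies (3.2), then Theorem 3.1 holds.*

*Proof.* Let $\Phi=\min\{0,\operatorname{ess\,inf}\arg\beta\}$, so that $\cos\Phi\ge\eta/B$. By (2.4), the form $c_0=c+2k^2(\cdot,\cdot)$ satisfies
$$\operatorname{Re}\big(e^{-i\Phi}c_0(v,v)\big)\ge\cos\Phi\,\|v\|_{H^1}^2.$$
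So there is $u_*$ with $c_0(u_*,\cdot)=\mathcal G$ and $\|u_*\|_{H^1}\le(B/\eta)\|\mathcal G\|$.

If $u$ solves (2.3), then $u-u_*$ solves (2.2) with $g=-2k^2u_*$. Hence $\|u-u_*\|_{H^1}\le2E\|u_*\|_{H^1}$, which gives (3.1) as an a priori bound. This is the inf-sup condition for $c$. The transposed condition follows from $c(v,u)=c(\bar u,\bar v)$, and the generalized Lax–Milgram theorem [8, Theorem 2.15] applies. ∎

From now on $u$ is a solution of (2.2), extended by (2.1). Put $\psi=\partial_\nu u=ik\beta u$ on $\Gamma$, and measure the Cauchy data by
$$d=\big((1+k)^2\|u\|_\Gamma^2+\|\psi\|_\Gamma^2\big)^{1/2}.$$

**Lemma 3.2.** *The bound (3.2) follows from*
$$\|u\|_2\le C\big(\|g\|_2+\ell^{1/2}d\big).\tag{3.3}$$

*Proof.* Take $v=u$ in (2.2) and use (2.4). The imaginary part gives $k\eta\|u\|_\Gamma^2\le\|g\|_2\|u\|_2$, so
$$d^2\le\Lambda(1+k)^2k^{-1}\|g\|_2\|u\|_2 .$$
Inserting this in (3.3), we obtain $\|u\|_2\le C\Lambda\ell(1+k)^2k^{-1}\|g\|_2$. The real part gives
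$$\|\nabla u\|_2^2\le k^2\|u\|_2^2+(1+B/\eta)\|g\|_2\|u\|_2 .$$
Since $1+B/\eta\le\Lambda$, the last two estimates imply (3.2). ∎

It remains to prove (3.3). Define a distribution $F$, supported on $\Gamma$, by
$$\langle F,v\rangle=\int_\Gamma(u\,\partial_\nu v-\psi v)\,ds.$$
By the Cauchy–Schwarz inequality,
$$|\langle F,v\rangle|\le d\,\big(\|v\|_\Gamma^2+(1+k)^{-2}\|\nabla v\|_\Gamma^2\big)^{1/2}.\tag{3.4}$$

**Lemma 3.3.** *If $n=2$ or Assumption 2 holds, then $\|u\|_2\le C(\|g\|_2+d)$. In every case, $\|u\|_2\le C(\|g\|_2+(1+k)^{1/2}d)$.*

*Proof.* We test against the solution of a problem with a flat boundary. Let $\Sigma_0=\mathbb R^{n-1}\times(0,1)$, and let $q$ be $\bar u$ extended by zero from $S_H$ to $\Sigma_0$. Define $v$ by
$$\hat v(\xi,t)=\int_0^1K(t,t')\hat q(\xi,t')\,dt',\qquad K(t,t')=-\frac{\sin(\zeta\min\{t,t'\})}{\zeta}\,e^{i\zeta\max\{t,t'\}}.$$
Then $\hat v''+\zeta^2\hat v=\hat q$, and $\hat v'=i\zeta\hat v$ at $t=1$. That is, $\Delta v+k^2v=q$ in $\Sigma_0$ and $\partial_nv=-Tv$ on $\Gamma_H$.

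Both $\max\{1,|\zeta|\}|K|$ and $|\partial_tK|$ are at most $e^{-|t-t'|\operatorname{Im}\zeta}$. Put $a=(1+\operatorname{Im}\zeta)^{-1}$. Schur's test and the differential equation give, with norms in $L^2(0,1)$,
$$(1+|\zeta|)\|\hat v\|+\|\hat v'\|\le Ca\|\hat q\|,\qquad\|\hat v''\|\le C(1+|\zeta|a)\|\hat q\|.$$
Moreover $(1+|\zeta|)a\le1+k$ and $|\xi|a\le1+k$. Therefore, if $V$ is any one of the functions $v$ and $(1+k)^{-1}\partial_jv$, $1\le j\le n$, then
$$\|(1+|\zeta|)\hat V\|_{\Sigma_0}+\|\partial_nV\|_{\Sigma_0}\le C\|u\|_2.\tag{3.5}$$
As $|\xi|\le k+|\zeta|$, it follows that $v\in H^2(\Sigma_0)$.

Use $\bar v$ as the test function in (2.2) and apply Green's formula. The integrals over $\Gamma_H$ cancel by (2.4), leaving
$$\|u\|_2^2=\int_{S_H}gv\,dx+\langle F,v\rangle.$$
By (3.4) and (3.5), it remains only to bound $\|V\|_\Gamma$.

*The general case.* By (3.5), $\|\nabla V\|_{\Sigma_0}\le C(1+k)\|u\|_2$. Then (2.5) with $\lambda=1+k$ gives $\|V\|_\Gamma\le C(1+k)^{1/2}\|u\|_2$.

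*The case $n=2$.* Split $V=V_++V_-$, with $\hat V_\pm$ supported in $\pm\xi\ge0$. Since $\big||\xi|-k\big|\le|\zeta|$, (3.5) bounds the functions $e^{\mp ikx_1}V_\pm$ and their gradients by $C\|u\|_2$ in $L^2(\Sigma_0)$. Applying (2.5) to these functions with $\lambda=1$ gives $\|V\|_\Gamma\le C\|u\|_2$.

*The case of Assumption 2.* For smooth $V$,
$$\|V\|_\Gamma^2\le M\int_{\mathbb R^{n-1}}\sup_{0\le t\le1}|V(\tilde x,t)|^2\,d\tilde x\le CM\big(\|V\|_{\Sigma_0}^2+\|\partial_nV\|_{\Sigma_0}^2\big).$$
This extends to $H^1(\Sigma_0)$ by density, so again $\|V\|_\Gamma\le C\|u\|_2$. ∎

Lemma 3.3 already yields existence and uniqueness for all $D$ and $k$. It proves (3.3) when $n=2$, under Assumption 2, and in any bounded range of $k$.

## 4. Analysis of the variational problem for high frequency

In this section $k\ge k_0:=\max\{4,1/\mu\}$. Let $m=\lceil2\log k\rceil$, and define a length $\rho$ by
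$$\rho=\frac1{2k}\ \text{ under Assumption 3},\qquad\rho=\frac1{24L'km^2}\ \text{ otherwise}.\tag{4.1}$$
Then $\rho\le\min\{1/8,\mu/2\}$. The quantity
$$\ell_\rho=(k\rho)^{-5/2}$$
is constant under Assumption 3, and is at most $C\log^5k$ otherwise. In both cases $1\le\ell_\rho\le Ck$.

Let $\mathcal N_t=\{x:\operatorname{dist}(x,\Gamma)\le t\}$, and let $\mathcal F$ be the unitary Fourier transform in all $n$ variables. We need the following estimate, which is proved in the appendix.

**Lemma 4.1.** *If $h\in L^2(\mathbb R^n)$ and $\mathcal Fh$ is supported in $|\xi|\le2k$, then*
$$\|h\|_{D\cap\mathcal N_{2\rho}}\le C\big(\|h\|_{\mathbb R^n\setminus D}+k^{-2}\|h\|+k^{-2}\|(\Delta+k^2)h\|\big).$$

Fix a radial function $\phi\in C_0^\infty(B_1(0))$ with $\phi\ge0$ and $\int\phi=1$. Put $\phi_\rho(x)=\rho^{-n}\phi(x/\rho)$. The next lemma replaces the sign condition on $\nu$ used in [1].

**Lemma 4.2.** *Let $u_1\in L^2(\mathbb R^n)$ vanish outside $D$ and satisfy $(\Delta+k^2)u_1=F+g_1$ in $\mathbb R^n$, where $g_1\in L^2(\mathbb R^n)$. Put*
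$$w_1=\phi_\rho*u_1,\qquad Q=k^{1/2}d+\|g_1\|+\|w_1\|.$$
*Then*
$$\|u_1\|\le2\|w_1\|+Ck^{-2}Q\tag{4.2}$$
*and*
$$\int_{\mathbb R^n}|\phi_\rho*F|\,\big(|\nabla w_1|+k|w_1|\big)\,dx\le C\ell_\rho k^{-1/2}d\,Q.\tag{4.3}$$

*Proof.* By (3.4) and (2.5) with $\lambda=k$,
$$|\langle F,v\rangle|\le Ck^{1/2}d\,\|(1+k^{-2}|\xi|^2)\mathcal Fv\|,\qquad v\in H^2(\mathbb R^n).$$
The equation for $u_1$ therefore gives
$$\left\|\frac{k^2-|\xi|^2}{1+k^{-2}|\xi|^2}\,\mathcal Fu_1\right\|\le CQ.$$
Define $h$ by $\mathcal Fh=1_{\{|\xi|\le2k\}}\mathcal Fu_1$. Considering $|\xi|>2k$ and $|\xi|\le2k$ separately, we get
$$\|u_1-h\|\le Ck^{-2}Q,\qquad\|(\Delta+k^2)h\|\le CQ.$$
For $|\xi|\le2k$ we have $\rho|\xi|\le1$, so the symbol $\int\phi(y)\cos(\rho\xi\cdot y)\,dy$ of convolution with $\phi_\rho$ is at least $\cos1>1/2$. Thus $\|h\|\le2\|w_1\|$, and (4.2) follows.

Outside $D$ we have $h=h-u_1$, so $\|h\|_{\mathbb R^n\setminus D}\le Ck^{-2}Q$. Lemma 4.1 now gives $\|u_1\|_{\mathcal N_{2\rho}}\le Ck^{-2}Q$. By Young's inequality,
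$$\|\nabla w_1\|_{\mathcal N_\rho}+k\|w_1\|_{\mathcal N_\rho}\le C\rho^{-1}k^{-2}Q.\tag{4.4}$$

The function $\phi_\rho*F$ is supported in $\mathcal N_\rho$ and satisfies
$$|\phi_\rho*F(x)|\le C\rho^{-n}\int_{\Gamma\cap B_\rho(x)}\big(\rho^{-1}|u|+|\psi|\big)\,ds.$$
The set $\Gamma\cap B_\rho(x)$ has surface measure at most $C\rho^{n-1}$. Applying the Cauchy–Schwarz inequality and integrating in $x$, we find
$$\|\phi_\rho*F\|^2\le C\rho^{-1}\big(\rho^{-2}\|u\|_\Gamma^2+\|\psi\|_\Gamma^2\big)\le C\rho^{-3}k^{-2}d^2.$$
Together with (4.4), this proves (4.3). ∎

Let $u_0$ be $u$ extended by zero outside $D$, and extend $g$ in the same way. The weak formulation and Green's formula give
$$(\Delta+k^2)u_0=g+F\quad\text{in }\mathbb R^n.$$
Put
$$w=\phi_\rho*u_0,\qquad G=\phi_\rho*(g+F),\qquad\Sigma=\mathbb R^{n-1}\times(-1,2),\qquad X=\|\partial_nw\|_\Sigma.$$
Then $w$ belongs to $H^2$ of every horizontal strip, and $(\Delta+k^2)w=G$. Since $w=0$ for $x_n<-\rho$,
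$$\|w\|_\Sigma\le3X.\tag{4.5}$$
As $\phi$ is radial, the mean value theorem for the Helmholtz equation gives
$$w=c_\rho u\ \text{ for }x_n>1+\rho,\qquad c_\rho=\int\phi(y)\cos(k\rho y_n)\,dy\in[\tfrac12,1].\tag{4.6}$$

**Lemma 4.3.** *It holds that*
$$2X^2\le\operatorname{Re}\int_\Sigma G\,\big(2(2-x_n)\partial_n\bar w-\bar w\big)\,dx.$$

*Proof.* For almost every $\xi$, the function $p(t)=\hat w(\xi,t)$ satisfies $p''+\zeta^2p=\hat G$, where $\zeta^2$ is real. Also $p(-1)=p'(-1)=0$, and $p'(2)=i\zeta p(2)$ by (4.6) and (2.1).

Integrating the derivative of $(t-2)(|p'|^2+\zeta^2|p|^2)$ gives
$$\int_{-1}^2(|p'|^2+\zeta^2|p|^2)\,dt=2\operatorname{Re}\int_{-1}^2(2-t)\hat G\,\bar p'\,dt.$$
Integrating the derivative of $\operatorname{Re}(p'\bar p)$ gives
$$\int_{-1}^2(|p'|^2-\zeta^2|p|^2)\,dt=\operatorname{Re}(i\zeta)|p(2)|^2-\operatorname{Re}\int_{-1}^2\hat G\bar p\,dt.$$
Add these identities, use $\operatorname{Re}(i\zeta)\le0$, and integrate in $\xi$. ∎

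**Lemma 4.4.** *For $k\ge k_0$, it holds that $\|u\|_2\le C(\|g\|_2+\ell_\rho^{1/2}d)$.*

*Proof.* Fix a smooth function $\chi(x_n)$ with $0\le\chi\le1$, equal to $1$ for $x_n\le3/2$ and to $0$ for $x_n\ge2$. Then $u_1=\chi u_0$ satisfies the hypotheses of Lemma 4.2 with
$$g_1=g+2\chi'\partial_nu+\chi''u.$$
By (4.5) and (4.6), $\|g_1\|\le\|g\|_2+CX$.

We have $w_1=w$ for $x_n<11/8$, and in particular on $\mathcal N_\rho$. The norm of $w_1$ on $x_n\ge11/8$ is at most that of $u$ on $5/4<x_n<2$, which is at most $2\|w\|_\Sigma$ by (4.6). Hence $\|w_1\|\le9X$, and
$$Q\le C\big(k^{1/2}d+\|g\|_2+X\big).$$
Lemma 4.3, (4.5) and (4.3) now give
$$X^2\le C\|g\|_2X+C\ell_\rho d^2+C\ell_\rho k^{-1/2}d\,(\|g\|_2+X).$$
Since $\ell_\rho k^{-1/2}\le C\ell_\rho^{1/2}$, it follows that $X\le C(\|g\|_2+\ell_\rho^{1/2}d)$. Finally (4.2) gives
$$\|u\|_2\le\|u_1\|\le C(X+\|g\|_2+d).\qquad∎$$

Lemma 4.4 proves (3.3) in all the cases left by Lemma 3.3. Combining these two lemmas with Lemmas 3.2 and 3.1 completes the proof of Theorem 3.1.

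## 5. Sharpness of the bounds

We say that $D$ has *long channels of half-width $a$* if there is $b$ with the following property. For every $R>0$, $D$ contains a horizontal translate of the box $(-R,R)^{n-1}\times(b-a,b+a)$ whose top and bottom faces lie in $\Gamma$.

One example in two dimensions is $U_0$ with the closed unit neighbourhood of the ray $\{x_1\ge0,\ x_2=2\}$ removed. Another, with connected boundary, is flat ground carrying a sequence of T-shaped canopies of equal height whose lengths tend to infinity. The canopies can be rounded so that Assumption 3 holds, or given sloping sides so that Assumption 2 holds. Products with $\mathbb R$ give examples in three dimensions.

Let $E_*(k)\in(0,\infty]$ be the least $E$ for which (3.2) holds for all pairs $u,g$ satisfying (2.2).

**Theorem 5.1.** *Let $D$ have long channels of half-width $a$, and let $\beta\ne0$ be constant. If $\operatorname{Re}\beta>0$, then*
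$$\liminf_{k\to\infty}\frac{E_*(k)}{k^3}\ge\frac{2a^3}{\pi^2}\,\frac{|\beta|^2}{\operatorname{Re}\beta}.$$
*If $\operatorname{Re}\beta=0$, then $E_*(k)=\infty$ for all large $k$.*

*Proof.* Put $p=\pi/(2a)$ and $s=1/(k\beta)$. By the implicit function theorem, for large $k$ the equation $\cot(a\lambda)=is\lambda$ has a root
$$\lambda=p-ips/a+O(s^2),$$
and this root is real if $is$ is real. The function $\cos(\lambda(x_n-b))$ then satisfies the impedance condition on the top and bottom faces of each box.

Let $\tau=(k^2-\operatorname{Re}\lambda^2)^{1/2}$, and fix a non-zero $\theta\in C_0^\infty((-1,1)^{n-1})$. In the box of size $R$, with horizontal centre $\tilde x_R$, put
$$u_R(x)=\theta\big((\tilde x-\tilde x_R)/R\big)\,e^{i\tau x_1}\cos(\lambda(x_n-b)),$$
and put $u_R=0$ elsewhere in $D$. Then $u_R$ solves (2.2) with $g_R=(\Delta+k^2)u_R$. For fixed $k$,
$$\|g_R\|_2/\|u_R\|_2\to|\operatorname{Im}\lambda^2|\qquad\text{as }R\to\infty.$$
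Hence $E_*(k)\ge k^2/|\operatorname{Im}\lambda^2|$. If $\operatorname{Re}\beta=0$, the denominator vanishes. Otherwise the result follows from
$$\operatorname{Im}\lambda^2=-\frac{2p^2\operatorname{Re}\beta}{ak|\beta|^2}+O(k^{-2}).\qquad∎$$

**Remark 5.1.** If $|\beta|=B\ge1$ and $\operatorname{Re}\beta=\eta$, then $|\beta|^2/\operatorname{Re}\beta\ge\Lambda/2$. So the factor $\Lambda\kappa^3$ in (3.2) is attained at high frequency. The functional $\mathcal G=-(g,\cdot)$ has norm at most $k^{-1}\|g\|_2$, so the power of $\kappa$ in (3.1) is optimal too. The choice $\beta=i$ is admissible in the low frequency result [1, Theorem 3.2(i)]. Theorem 5.1 shows that this part of that result cannot be extended to all frequencies.

## 6. The interior impedance problem

Lemmas 4.1 and 4.2 use only the local Lipschitz structure of $\Gamma$ and the trace inequality, so they also apply to bounded domains. In this section constants may depend on $D$, $\eta$ and $B$.

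**Theorem 6.1.** *Let $D\subset\mathbb R^n$ be a bounded Lipschitz domain, and let Assumption 1 hold. Let $u\in H^1(D)$ satisfy*
$$\Delta u+k^2u=g\in L^2(D),\qquad\partial_\nu u-ik\beta u=q\in L^2(\Gamma).$$
*Then, for $k\ge k_0$,*
$$\|\nabla u\|_D+k\|u\|_D\le C\big(\log^5k\,\|g\|_D+\log^{5/2}k\,\|q\|_\Gamma\big).$$
*Under Assumption 3 the logarithms may be omitted.*

*Proof.* Define $F$ and $d$ as before, with $\psi=ik\beta u+q$. Apply Lemma 4.2 with $u_1$ the extension of $u$ by zero and $g_1=g$.

Now $w_1\in C_0^\infty(\mathbb R^n)$. Put $Y^2=\|\nabla w_1\|^2+k^2\|w_1\|^2$. Integration by parts gives Rellich's identity
$$Y^2=-\operatorname{Re}\int\big(\phi_\rho*(g+F)\big)\big(2x\cdot\nabla\bar w_1+(n-1)\bar w_1\big)\,dx.$$
By (4.3),
$$Y^2\le C\|g\|_DY+C\ell_\rho k^{-1/2}d\,\big(k^{1/2}d+\|g\|_D+Y\big).$$
As in Lemma 4.4, this and (4.2) give $k\|u\|_D\le C(\|g\|_D+\ell_\rho^{1/2}d)$.

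Green's formula gives
$$\|\nabla u\|_D^2-k^2\|u\|_D^2-ik\int_\Gamma\beta|u|^2ds=\int_\Gamma q\bar u\,ds-\int_Dg\bar u\,dx.$$
The imaginary part shows that $d^2\le C(k\|g\|_D\|u\|_D+\|q\|_\Gamma^2)$. Hence
$$k\|u\|_D\le C\big(\ell_\rho\|g\|_D+\ell_\rho^{1/2}\|q\|_\Gamma\big).$$
The real part then gives the same bound for $\|\nabla u\|_D$. ∎

## Appendix. Results on band-limited functions

**Lemma A.1.** *There is an absolute constant $C$ such that, for $m\ge2$, $r>0$ and $v\in H^m(0,r)$,*
$$|v(0)|^2\le\frac{Cm^2}r\left(\int_{r/m^2}^r|v|^2\,dt+r^{2m}\int_0^r|v^{(m)}|^2\,dt\right).$$

*Proof.* Let $p$ be the Taylor polynomial of $v$ at $0$, of degree $m-1$. Then $p(0)=v(0)$, and Taylor's formula gives
$$\int_0^r|v-p|^2\le r^{2m}\int_0^r|v^{(m)}|^2.$$
So it suffices to treat $p$.

Let $J=[r/m^2,r]$, so that $|J|\ge3r/4$. The affine map of $J$ onto $[-1,1]$ sends $0$ to a point of modulus at most $1+3/m^2$. Write this modulus as $\cosh\alpha$, so that $0\le\alpha\le\sqrt6/m$. Laplace's integral for the Legendre polynomials gives $|P_j(\pm\cosh\alpha)|\le e^{j\alpha}\le e^{\sqrt6}$ for $j<m$. Expanding $p$ in Legendre polynomials on $J$ and using the Cauchy–Schwarz inequality, we obtain
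$$|p(0)|^2\le e^{2\sqrt6}\sum_{j<m}\frac{2j+1}{|J|}\int_J|p|^2\le\frac{Cm^2}r\int_J|p|^2.\qquad∎$$

**Proof of Lemma 4.1 without Assumption 3.** Put $r=1/(6k)$, so that $r/m^2=4L'\rho$ by (4.1). Let $\mathcal E$ be a finite set of unit vectors such that every unit vector is within distance $1/(2L')$ of $\mathcal E$. For $e\in\mathcal E$ define
$$A_e=\{x\in D:\ x+te\notin D\text{ for all }t\in[r/m^2,r]\}.$$

We first show that these sets cover $D\cap\mathcal N_{2\rho}$. Let $x\in D$ and $z\in\Gamma$ satisfy $|x-z|\le2\rho$. In $B_\mu(z)$ we have $D=\{\omega>0\}$, where $\omega$ is the height above the local graph. The function $\omega$ has Lipschitz constant $L'$, and $\omega(z+te_0)=-t$, where $e_0$ is the downward direction of the chart. Choose $e\in\mathcal E$ with $|e-e_0|\le1/(2L')$. For $4L'\rho\le t\le r$ we have $x+te\in B_\mu(z)$ and
$$\omega(x+te)\le-t+L'\big(2\rho+t|e-e_0|\big)\le-t/2+2L'\rho\le0.$$
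So $x\in A_e$.

Now fix $e$, and divide a line parallel to $e$ into consecutive intervals $I_j$ of length $r$. By the definition of $A_e$, any two points of $A_e\cap I_j$ are less than $r/m^2$ apart. Thus $A_e\cap I_j$ has length at most $r/m^2$. Applying Lemma A.1 at each of its points gives
$$\int_{A_e\cap I_j}|h|^2\le C\int_{I_j\cup I_{j+1}}\big(1_{\mathbb R^n\setminus D}|h|^2+r^{2m}|\partial_e^mh|^2\big).$$
Sum over $j$, integrate over all lines parallel to $e$, and sum over $e\in\mathcal E$. The result follows because, by Plancherel's theorem,
$$r^m\|\partial_e^mh\|\le(2kr)^m\|h\|=3^{-m}\|h\|\le k^{-2}\|h\|.\qquad∎$$

**Proof of Lemma 4.1 under Assumption 3.** Dilate space by the factor $k$. The wavenumber and $2\rho$ both become $1$, and $\mu$ becomes $k\mu$. With $G=(\Delta+1)h$, we must show that
$$\|h\|_{\mathcal N_1}\le C\big(\|h\|_{\mathbb R^n\setminus D}+k^{-2}\|h\|+\|G\|\big).$$
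Put $s=c\,k^{\gamma/(1+\gamma)}$, where $c>0$ is independent of $k$ and so small that $s\le k\mu$ and $M(k\mu)^{-\gamma}s^{1+\gamma}\le1$.

Fix $x\in\mathcal N_1$, a point $z\in\Gamma$ with $|x-z|\le1$, and the corresponding vector $e$. By Assumption 3,
$$(y-x)\cdot e>2,\quad1+|y-x|<s\quad\Longrightarrow\quad y\notin D.\tag{A.1}$$

Write $y=x+y'+te$ with $y'\perp e$, and let a hat now denote the Fourier transform in $y'$. Then $\hat h$ and $\hat G$ vanish for $|\xi'|>2$, and $\hat h''+(1-|\xi'|^2)\hat h=\hat G$. The function
$$S(\xi',t)=\frac{\sin\big(t\sqrt{1-|\xi'|^2}\big)}{\sqrt{1-|\xi'|^2}}$$
is smooth in both variables. Integrating $(S\hat h'-S'\hat h)'=S\hat G$ from $0$ to $t$ gives
$$\hat h(0)=S'(t)\hat h(t)-S(t)\hat h'(t)+\int_0^tS\hat G.$$
Choose $\theta\in C_0^\infty(2,3)$ with integral $1$, and put $\Theta(t)=\int_t^3\theta$. Multiplying by $\theta(t)$ and integrating by parts, we obtain
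$$\hat h(0)=\int_2^3(2\theta S'+\theta'S)\,\hat h\,dt+\int_0^3\Theta S\,\hat G\,dt.$$

Multiply by a fixed smooth compactly supported radial function of $\xi'$ that equals $1$ for $|\xi'|\le2$, and invert the transform at $y'=0$. This gives
$$h(x)=\int K_1(y-x)h(y)\,dy+\int K_2(y-x)G(y)\,dy.$$
Here $K_1(y)$ vanishes unless $2<y\cdot e<3$. For every $j$ we have $|K_1(y)|+|K_2(y)|\le C_j(1+|y|)^{-j}$, uniformly in $x$ and $e$. By (A.1), for every $j$,
$$|h(x)|\le C_j\int\frac{1_{\mathbb R^n\setminus D}(y)|h(y)|+s^{-j}|h(y)|+|G(y)|}{(1+|x-y|)^{n+1}}\,dy.$$
Choose $j$ so that $s^{-j}\le Ck^{-2}$, and apply Young's inequality. ∎
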